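\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{setup*}{Main Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ric}{Ric}

\title[Log Calabi--Yau manifolds from the boundary]{Log Calabi--Yau manifolds from the boundary: holomorphic tensors, holonomy and stability}
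\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a smooth anticanonical divisor in a Fano manifold $X$ of dimension $n\ge2$. A theorem of Collins and Guenancia states that the Tian--Yau metric on $X\setminus D$ has holonomy $\SU(n)$, that logarithmic tensors are parallel, and that $T_X(-\log D)$ is stable. We deduce all three statements from one integration by parts on the compact manifold $D$. The proof needs no classification of holonomy groups, no semistability theorem and no integration on $X\setminus D$. We also give short proofs of several of their results for divisors with two components.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Ricci flat metrics and holomorphic tensors: some background}
On a compact K\"ahler manifold with vanishing first Chern class, Yau's theorem \cite{Yau78} and the Bochner formula imply that holomorphic tensors are parallel and that the tangent bundle is polystable. Both facts come from an integration by parts, so they do not carry over automatically to open manifolds.

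A basic class of open examples consists of the complements $M=X\setminus D$ of anticanonical divisors in Fano manifolds. A complete Ricci flat K\"ahler metric on $M$ was constructed by Tian and Yau \cite{TY90} when $D$ is smooth, and by Collins and Li \cite{CL} when $D$ has two proportional components. We write $\omega_{\rm TY}$ and $\omega_{\rm CL}$ for these metrics. Collins and Guenancia \cite{CG} found that the compact picture survives in the first case and breaks down in the second.

\subsection{Main results}
The three theorems below are due to Collins and Guenancia, and our contribution lies in the proofs. The main purpose of this note is a short proof of Theorem~\ref{A}.

\medskip
{\bf Case 1. Smooth boundary.}

\begin{bigthm}[{\cite[Theorem A]{CG}}]\label{A}
Consider a smooth divisor $D\in|-K_X|$ on a Fano manifold $X$ of dimension $n\ge 2$. For integers $p,q\ge0$, put $E=T_X(-\log D)^{\otimes p}\otimes\Omega_X(\log D)^{\otimes q}$.
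\begin{enumerate}
\item {\bf [Holonomy]} One has $\Hol(X\setminus D,\omega_{\rm TY})=\SU(n)$.
\item {\bf [Bochner principle]} Every element of $H^0(X,E)$ restricts to an $\omega_{\rm TY}$-parallel tensor on $X\setminus D$.
\item {\bf [Stability]} The bundle $T_X(-\log D)$ is slope stable for the polarization $-K_X$.
\end{enumerate}
\end{bigthm}

The idea is as follows. The restriction of $T_X(-\log D)$ to $D$ is the Atiyah extension \cite{Ati57} of $T_D$ by $\cO_D$ defined by the normal bundle. Its class is represented by the Ricci flat K\"ahler form of $D$, which is parallel and nondegenerate. This forces the leading term of any holomorphic tensor along $D$ to be killed by the raising operators of a grading of $\mathfrak{sl}_n$. Hence, once its $\SL_n$-invariant part is removed, a tensor has only \emph{positive weights} along $D$ (Proposition~\ref{key}). Each item follows in a few lines. Here is how this compares with earlier work.

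\smallskip
{\bf A.1.} In \cite{CG}, the holonomy is obtained from the finiteness of $\pi_1(M)$, which rests on a theorem of Nori, together with the de Rham splitting and the Berger--Simons classification. We use none of these. The holonomy algebra turns out to be a nonzero ideal of the simple Lie algebra $\mathfrak{su}(n)$. We do borrow from \cite[Claim 3.3]{CG} the idea of extending a parallel tensor across $D$ and examining its norm there.

\smallskip
{\bf A.2.} The proof in \cite{CG} uses cut-off functions and subquadratic volume growth. Here, a tensor with positive weights tends to zero at infinity, so the ordinary maximum principle suffices. This also identifies $H^0(X,E)$ with the space of $\SL_n$-invariants, before anything is known about the holonomy.

\smallskip
{\bf A.3.} The argument of \cite{CG} starts from the semistability theorem of \cite{Gue16}, see also \cite{CP16}. It then computes slopes by a Chern--Weil formula on $M$, using the fine asymptotics of \cite{HSVZ}; on one of its steps, see Remark~\ref{nonsplit}. Recently, Guenancia \cite[Theorem C]{Gue26} improved semistability to stability, for every K\"ahler class, for all log smooth Calabi--Yau pairs without logarithmic forms of intermediate degree. That result is more general than item (3). The proof below does not take semistability as an input. Positivity of the weights says that the twisted form attached to a destabilizing subsheaf has no residue, and the Bochner formula on the compact manifold $X$ then kills it.

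\smallskip
For untwisted forms, a residue argument appears in \cite[Proposition 2.5]{CG}. Restricting bundles to $D$ in order to exploit its Ricci flat metric is an idea found in \cite{Zha} and \cite{CG}. Describing an extension of the tangent bundle by means of a K\"ahler--Einstein form goes back to Tian \cite{Tia92}.

Beyond textbook facts, our proof of Theorem~\ref{A} uses only Yau's theorem and the two basic properties of $\omega_{\rm TY}$ recalled in the Main Setup. The refinements that accompany Theorem A in \cite{CG} are recovered in Theorem~\ref{bochner} and Remark~\ref{tensor}.

\medskip
{\bf Case 2. Boundary with two components.}

\begin{bigthm}[{\cite[Theorem B]{CG}}]\label{B}
Let $X=\mathbb P^n$ with $n\ge3$ odd, and let $D$ be the sum of two smooth transverse hypersurfaces of degree $\frac{n+1}2$.
\begin{enumerate}
\item The quasi-Albanese map of $X\setminus D$ fails to be locally trivial.
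\item There is no polarization for which $T_X(-\log D)$ is polystable.
\item No analytic Zariski open subset of a compact complex manifold is biholomorphic to the universal cover of $X\setminus D$.
\end{enumerate}
\end{bigthm}

All three items follow from the fact that $\chi(X\setminus D)\ne0$. For the third, Milnor's exact sequence \cite{Mil68} replaces the construction of cycles in \cite{CG}. Such use of the Euler characteristic is familiar from the topology of hypersurface complements, see e.g.\ \cite{Max}.

\begin{bigthm}[{\cite[Theorem C (1)]{CG}}]\label{C}
On a Fano manifold $X$ of dimension $n\ge3$, let $D=D_1+D_2\in|-K_X|$ be a simple normal crossing divisor with two proportional components. Then $\Hol(X\setminus D,\omega_{\rm CL})=\SU(n)$.
\end{bigthm}

We obtain this by applying the smooth case to the pairs $(D_i,D_1\cap D_2)$. The tangent cone and the volume growth of the universal cover, which are also computed in \cite[Theorem C]{CG}, are not treated here.

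\section{Preliminaries}

\begin{setup*}
We are given a Fano manifold $X$ of dimension $n\ge2$, a simple normal crossing divisor $D\in|-K_X|$, and a trivialization $\Omega$ of $K_X+D$. We write $M=X\setminus D$ and $V=T_X(-\log D)$. We are also given a K\"ahler metric $\omega$ on $M$ and a number $a\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] The form $\omega^n$ is a constant multiple of $\Omega\wedge\overline\Omega$.
\item[(ii)] Near each smooth point of $D$, in coordinates where $D=(z_1=0)$ and with $t=-\log|z_1|^2$, the metric $\omega$ is uniformly equivalent to
\[t^{-(n-1)a}\,\frac{i\,dz_1\wedge d\bar z_1}{|z_1|^2}+t^{a}\sum_{j\ge2}i\,dz_j\wedge d\bar z_j.\]
\end{enumerate}
\end{setup*}

The metric $\omega_{\rm TY}$ has these properties by construction, with $a=\frac1n$, see \cite{TY90} or \cite[\S3]{HSVZ}. By (i), $\Omega$ has constant norm. Hence $\Omega$ is parallel and $\Ric\omega=0$.

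\subsection{Two classical facts}
Yau's theorem \cite{Yau78} says that on a compact K\"ahler manifold $Y$, any closed real $(1,1)$-form in $2\pi c_1(Y)$ is the Ricci form of a K\"ahler metric in any prescribed K\"ahler class.

Next, let $\sigma$ be a holomorphic section of a hermitian holomorphic bundle on a K\"ahler manifold $(Y,\eta)$, and let $K=\operatorname{tr}_\eta i\Theta$ be the mean curvature of the bundle. The Bochner formula \cite[Chapter III, \S1]{Kob87} reads
\begin{equation}\label{BF}
\Delta_\eta|\sigma|^2=|\nabla\sigma|^2-\langle K\sigma,\sigma\rangle .
\end{equation}
If $K\le0$, then $|\sigma|^2$ is subharmonic. If in addition $Y$ is compact, then $\sigma$ is parallel, and it vanishes when $K<0$. On tensor bundles, $K$ is induced by $\Ric\eta$. A line bundle on a compact connected $Y$ always has a metric for which $K$ is a constant, and this constant has the sign of the degree.

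\subsection{Invariants and weights}
Let $W=(\C^n)^{\otimes p}\otimes((\C^n)^*)^{\otimes q}$, with its standard hermitian product. Write $W=W^\inv\oplus W'$, where $W^\inv$ is the space of $\SL_n$-invariant vectors and $W'$ is its orthogonal complement. Both summands are preserved by $\GL_n$, so $E=V^{\otimes p}\otimes(V^*)^{\otimes q}$ splits holomorphically as
\[E=E^\inv\oplus E'.\]
This splitting is parallel over $M$. The frames of $V$ with $\Omega(e_1,\dots,e_n)=1$ identify $E^\inv$ with $W^\inv\otimes\cO_X$. Thus $H^0(X,E^\inv)=W^\inv$, and these sections are parallel because $\Omega$ is.

For $2\le j\le n$, let $N_j$ be the matrix sending $e_j$ to $e_1$ and the other basis vectors to zero. The $N_j$ and their adjoints $N_j^*$ generate $\mathfrak{sl}_n$. Put
\[H=\sum_{j\ge2}[N_j,N_j^*]=\operatorname{diag}(n-1,-1,\dots,-1).\]
These matrices act on $W$ as derivations. We say that $w\in W$ has \emph{weight} $k$ if $Hw=kw$. Weights are integers, and $N_j$ raises them by $n$ since $[H,N_j]=nN_j$. The following is the usual $\mathfrak{sl}_2$ computation.

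\begin{lem}\label{sl}
Let $w\in W'$ be a nonzero vector of weight $k$. If all the $N_j$ kill $w$, then $k>0$. If all the $N_j^*$ kill $w$, then $k<0$.
\end{lem}

\begin{proof}
We have $k|w|^2=\langle Hw,w\rangle=\sum_j|N_j^*w|^2-\sum_j|N_jw|^2$. The two sums cannot both vanish, since $w$ is not $\SL_n$-invariant.
\end{proof}

\subsection{Tensors near the boundary}
In the coordinates of (ii), $V$ has the frame $(z_1\partial_1,\partial_2,\dots,\partial_n)$, whose Gram matrix for $\omega$ is comparable to $t^{-aH}$. In this frame, a section $\sigma$ of $E$ is a $W$-valued function. If $\sigma_k$ denotes its component of weight $k$, then
\begin{equation}\label{norm}
|\sigma|^2_\omega\approx\sum_k t^{-ak}|\sigma_k|^2 .
\end{equation}

The restriction $\xi$ of $z_1\partial_1$ to $D$ is a nowhere vanishing section of $V|_D$ which does not depend on the coordinates. The group of matrices fixing $e_1$ is generated by $\GL_{n-1}$, which commutes with $H$, and by the $\exp(cN_j)$. So it preserves the sum of the weight spaces of weight $\ge k$, for every $k$. Consequently, at a smooth point of $D$, \emph{the property of having only weights $\ge k$ can be tested in any frame whose first vector is $\xi$}.

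\begin{lem}\label{ext}
In the Main Setup, every parallel section of $E|_M$ extends to a holomorphic section of $E$ on $X$.
\end{lem}

\begin{proof}
Such a section is holomorphic and has constant norm. By \eqref{norm}, its coefficients grow at most like a power of $-\log|z_1|$, so they extend across the smooth locus of $D$. The remaining set has codimension at least two.
\end{proof}

\section{Case of a smooth divisor}

This section contains the proof of Theorem~\ref{A}.

\begin{setup}\label{one}
In the Main Setup, suppose that $D$ is smooth and that $\omega=\omega_{\rm TY}$.
\end{setup}

\subsection{Restriction to the boundary}
The divisor $D$ is ample, hence connected, and $K_D$ is trivial. By Yau's theorem and the $\partial\db$-lemma, $\cO_X(D)$ has a smooth hermitian metric whose curvature restricts to a Ricci flat K\"ahler form $\omega_D$ on $D$. If $s$ is the section defining $D$, then locally $|s|^2=|z_1|^2e^{-\varphi}$ and $\omega_D=i\partial\db\varphi|_D$.

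The form $\partial\log|s|^2=\frac{dz_1}{z_1}-\partial\varphi$ is a smooth section of $V^*$ which takes the value $1$ on $\xi$. Its kernel therefore gives a $C^\infty$ splitting of the exact sequence
\begin{equation}\label{atiyah}
0\longrightarrow\cO_D\,\xi\longrightarrow V|_D\longrightarrow T_D\longrightarrow0 .
\end{equation}
For $j\ge2$, this splitting lifts $\partial_j$ to $\partial_j+\varphi_j\xi$, and we have
\[\db(\partial_j+\varphi_j\xi)=\sum_{l\ge2}\varphi_{j\bar l}\,d\bar z_l\otimes\xi.\]
Equip $\cO_D\,\xi\oplus T_D$ with the direct sum holomorphic structure $\db_0$, with the direct sum metric given by $|\xi|=1$ and $\omega_D$, and with the resulting Chern connection $\nabla_0$. The last formula says that the holomorphic structure of $V|_D$ is
\begin{equation}\label{dbar}
\db=\db_0+\beta,\qquad\text{where }\beta_{\bar v}(\xi)=0\text{ and }\beta_{\bar v}(u)=\langle u,v\rangle\,\xi\text{ for }u,v\in T_D .
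\end{equation}
In particular, $\beta$ is parallel for $\nabla_0$. In a unitary frame $(\xi,e_2,\dots,e_n)$ one has $\beta_{\bar e_j}=N_j$. We keep the notation $\db_0,\nabla_0,\beta$ for the induced objects on $E'|_D$.

\begin{prop}\label{key}
In Setup~\ref{one}, let $L$ be a line bundle on $X$ with $L\cdot D^{n-1}\le0$. Then any holomorphic section $\sigma$ of $(E'\otimes L)|_D$ has only positive weights.
\end{prop}

\begin{proof}
Give $L|_D$ a metric of constant, hence nonpositive, mean curvature with respect to $\omega_D$. The splitting of \eqref{atiyah} decomposes $(E'\otimes L)|_D$ into weight subbundles, which are preserved by $\nabla_0$ and $\db_0$. Write $\sigma=\sum\sigma_k$ accordingly. Assume that $\sigma\neq0$, and let $k$ be the smallest weight with $\sigma_k\not\equiv0$. By \eqref{dbar}, the components of weight $k$ and $k+n$ of the equation $\db\sigma=0$ are
\[\db_0\sigma_k=0\qquad\text{and}\qquad\db_0\sigma_{k+n}+\beta\sigma_k=0 .\]
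Since $\omega_D$ is Ricci flat, the first equation and \eqref{BF} show that $\sigma_k$ is parallel. So the $(0,1)$-form $\beta\sigma_k$ is parallel, and $\db_0^*(\beta\sigma_k)=0$. The second equation now gives
\[\|\beta\sigma_k\|^2_{L^2}=-\langle\db_0\sigma_{k+n},\beta\sigma_k\rangle_{L^2}=-\langle\sigma_{k+n},\db_0^*(\beta\sigma_k)\rangle_{L^2}=0 .\]
Thus $N_j\sigma_k=0$ for all $j$, and $k>0$ by Lemma~\ref{sl}.
\end{proof}

\begin{rem}\label{nonsplit}
For $E=V^*$ and $L=\cO_X$, the proposition says that every holomorphic linear form on $V|_D$ kills $\xi$. So \eqref{atiyah} does not split holomorphically, and $V|_D$ is not polystable. The proof of \cite[Claim 3.8]{CG} (version of September 2025) asserts the opposite on the way to stability. Our argument is independent of that claim.
\end{rem}

\subsection{Bochner principle}

\begin{thm}\label{bochner}
In Setup~\ref{one}, one has $H^0(X,E)=H^0(X,E^\inv)=W^\inv$. Restriction to $M$ identifies this space with the space of parallel sections of $E|_M$.
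\end{thm}

\begin{proof}
Let $\sigma\in H^0(X,E')$. By Proposition~\ref{key}, its components of weight $\le0$ in the frame $(z_1\partial_1,\partial_2,\dots,\partial_n)$ vanish on $D$, so they are $O(|z_1|)$. The other components are bounded. Hence every term in \eqref{norm} tends to zero along $D$. On the other hand, $|\sigma|^2_\omega$ is subharmonic on $M$ by \eqref{BF}. The maximum principle gives $\sigma=0$, which is the first assertion. The second follows, since global sections of $E^\inv$ are parallel and parallel sections extend by Lemma~\ref{ext}.
\end{proof}

\subsection{Holonomy}
By Theorem~\ref{bochner}, the next proposition applies in Setup~\ref{one}. It yields item (1) of Theorem~\ref{A}.

\begin{prop}\label{hol}
In the Main Setup, assume that the values of all parallel tensors on $M$ are $\SL_n$-invariant. Then $\Hol(M,\omega)=\SU(n)$.
\end{prop}

\begin{proof}
The group $G=\Hol(M,\omega)$ lies in $\SU(n)$ because $\Omega$ is parallel. Let $\mathfrak g$ be its Lie algebra. The orthogonal projection of $\End(\C^n)$ onto $\mathfrak g\otimes\C$ commutes with $G$, so it is the value of a parallel tensor with $p=q=2$. By assumption, it commutes with $\SL_n$. Its image is therefore an ideal of $\mathfrak{sl}_n$, so that either $G=\SU(n)$ or $\mathfrak g=0$.

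If $\mathfrak g=0$, then $\omega$ is flat, and the squared norm of any local holomorphic vector field is plurisubharmonic. In the coordinates of (ii), $u=|\partial_2|^2_\omega$ is then subharmonic on the punctured disc $z_2=\dots=z_n=0$, and $u\approx t^a$ with $0<a<1$. This is impossible. Indeed, a subharmonic function which is $o(t)$ is bounded above near the puncture, as one sees by applying the maximum principle to $u-\varepsilon t$ and letting $\varepsilon\to0$.
\end{proof}

\subsection{Stability}

\begin{thm}\label{stab}
In Setup~\ref{one}, the bundle $V$ is stable with respect to $-K_X$.
\end{thm}

\begin{proof}
Recall that $c_1(V)=0$. Suppose that $F\subset V$ is a subsheaf of rank $0<r<n$ with $c_1(F)\cdot D^{n-1}\ge0$, and put $L=(\det F)^{-1}$. The inclusion gives a nonzero holomorphic section $\sigma$ of
\[\Lambda^rV\otimes L\simeq\Omega_X^{n-r}(\log D)\otimes L .\]
For $(p,q)=(0,n-r)$, the center of $\SL_n$ acts on $W$ by a nontrivial character. So $E=E'$, and Proposition~\ref{key} applies to $\sigma|_D$. The forms $\frac{dz_1}{z_1}\wedge dz_J$ have weight $-(n-1)+(n-r-1)=-r$, so their coefficients in $\sigma$ vanish on $D$. In other words, $\sigma$ has no pole:
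\[\sigma\in H^0(X,\Omega_X^{n-r}\otimes L).\]
By Yau's theorem, the class $c_1(X)$ contains a K\"ahler metric of positive Ricci curvature. The degree of $L$ for this metric is nonpositive, so $\Omega_X^{n-r}\otimes L$ has a metric of negative mean curvature. By \eqref{BF} we get $\sigma=0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\begin{rem}\label{tensor}
Decompose $W$ into an orthogonal sum of irreducible $\GL_n$-modules $U$. The corresponding decomposition $E=\bigoplus E_U$ is orthogonal and parallel over $M$, and each $E_U$ is stable. Indeed, $V$ has a Hermite--Einstein metric by Theorem~\ref{stab} and \cite{UY86}, so $E_U$ is polystable. Moreover, $H^0(X,\End E_U)=\End(U)^{\SL_n}=\C$ by Theorem~\ref{bochner} and Schur's lemma.
\end{rem}

\section{Case of two components}

\begin{setup}\label{two}
In the Main Setup, suppose that $n\ge3$, that $D$ has two components $D_i=(s_i=0)$ with $d_1D_1\sim d_2D_2$ for some positive integers $d_1,d_2$, and that $\omega=\omega_{\rm CL}$. We put $Z=D_1\cap D_2$ and $\alpha=d\log(s_1^{d_1}/s_2^{d_2})\in H^0(X,V^*)$.
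\end{setup}

The metric $\omega_{\rm CL}$ satisfies (i) and (ii) with $a=\frac{n-2}{n(n-1)}$. This is part of its construction in \cite[\S4 and Theorem 5.1]{CL}, which is summarized in \cite[\S4.2]{CG}. The metric plays no role in Theorem~\ref{B}.

\subsection{Quasi-Albanese map, polystability and universal cover}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $d=\frac{n+1}2\ge2$. The logarithmic Gauss--Bonnet formula \cite{Nor78} states that $\chi(M)=c_n(V)$. With the substitution $y=h/(1+h)$, we find
\[\chi(M)=c_n(V)=\operatorname*{Res}_{h=0}\frac{(1+h)^{n+1}\,dh}{h^{n+1}(1+d\cdot h)^2}=\operatorname*{Res}_{y=0}\frac{dy}{y^{n+1}(1+(d-1)y)^2}.\]
This equals $(n+1)(1-d)^n$, which is not zero.

(1) By the residue theorem, $\alpha$ spans $H^0(X,V^*)$. As $\mathbb P^n$ has trivial Albanese variety, the quasi-Albanese variety of $M$ is $\C^*$. If the quasi-Albanese map were locally trivial, even topologically, then $\chi(M)$ would be a multiple of $\chi(\C^*)=0$.

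(2) Suppose that $V^*$ is a direct sum of stable bundles of slope zero. Since $\alpha\neq0$, one of them has a nonzero section. That summand has rank one by stability, and it is trivial since its degree is zero. This forces $c_n(V)=0$.

(3) The complement of a normal crossing divisor in $\mathbb P^n$ has abelian fundamental group, by \cite{Ful80,Del81} and Zariski's theorem on plane sections. Hence $\pi_1(M)=H_1(M,\Z)=\Z^2/\Z(d,d)\simeq\Z\times\Z/d\Z$. Let $\gamma$ generate the first factor and let $\widetilde M$ be the universal cover. Then $M'=\widetilde M/\langle\gamma\rangle$ is a cover of $M$ of degree $d$. We have the exact sequence in rational homology \cite{Mil68}
\[\cdots\to H_i(\widetilde M)\xrightarrow{\gamma-1}H_i(\widetilde M)\to H_i(M')\to H_{i-1}(\widetilde M)\to\cdots .\]
If $H_*(\widetilde M)$ were finite dimensional, it would give $d\cdot\chi(M)=\chi(M')=0$. So $H_*(\widetilde M)$ is infinite dimensional. But the complement of an analytic subset in a compact complex manifold has finite dimensional homology, because the pair can be triangulated \cite{Loj64}.
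\end{proof}

\subsection{Holonomy of the Collins--Li metric}

\begin{proof}[Proof of Theorem~\ref{C}]
By Proposition~\ref{hol}, it suffices to show that any parallel section $\sigma$ of $E'|_M$ vanishes. We extend $\sigma$ to $X$ by Lemma~\ref{ext}.

Let $\xi_i$ be the section $\xi$ of $V|_{D_i}$, and let $F=\ker\alpha$. Since $\alpha(\xi_1)=d_1$ and $\alpha(\xi_2)=-d_2$, we have holomorphic splittings
\[V|_{D_i}=\cO_{D_i}\,\xi_i\oplus F|_{D_i},\qquad F|_{D_i}\simeq T_{D_i}(-\log Z).\]
By adjunction, $D_i$ is a Fano manifold of dimension $n-1\ge2$ with smooth anticanonical divisor $Z$. The bundle $E|_{D_i}$ is a direct sum of logarithmic tensor bundles of the pair $(D_i,Z)$. By Theorem~\ref{bochner}, $\sigma|_{D_i}$ is thus a constant $\SL_{n-1}$-invariant vector in the frames made of $\xi_i$ and a unimodular frame of $F$. Let $w\in W'$ be this vector for $i=1$. As $|\sigma|_\omega$ is bounded, \eqref{norm} shows that $w$ has only weights $\ge0$.

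Pick $x\in Z$. Given $B\in\mathfrak{sl}(F_x)$, let $B_i$ be its extension to $V_x$ with $B_i\xi_i=0$. Both $B_1$ and $B_2$ kill $\sigma(x)$. Their difference $B_2-B_1$ vanishes on $F_x$ and sends $d_2\xi_1$ to $Bv$, where $v=d_2\xi_1+d_1\xi_2$ is a nonzero vector of $F_x$. Since $\dim F_x\ge2$, every vector of $F_x$ is of the form $Bv$. Therefore all the $N_j^*$ kill $w$, and hence each of its weight components. By Lemma~\ref{sl}, $w$ has only negative weights.

It follows that $w=0$, i.e.\ $\sigma$ vanishes on $D_1$. By \eqref{norm}, the constant $|\sigma|_\omega$ is zero.
\end{proof}

\end{document}
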